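\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=violet,citecolor=teal]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\id}{\mathrm{id}}
\newcommand{\uno}{\mathbf{1}}
\newcommand{\tT}{\mathsf{T}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\Irr}{\mathsf{NC}_{\mathrm{irr}}}
\newcommand{\Ed}{\operatorname{Ed}}
\newcommand{\asc}{\operatorname{asc}}
\newcommand{\fw}{\operatorname{fw}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}
\title[All powers of the antipode]{Nesting trees and all powers of the antipode in the double tensor Hopf algebra}
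\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Celestino and Vargas expressed the antipode $S$ of the double tensor Hopf algebra as a cancellation-free sum over Schr\"oder trees. We give a cancellation-free formula for $S^m$, for every integer $m$, in the generators that correspond to Boolean cumulants. In the basis of words, we give such formulas for all convolution powers of the identity and for $S^{\pm2}$, and we show that the coefficient of a single monomial in $S^4,S^6,\ldots,S^{2M}$ can have any prescribed sequence of signs. As applications, we find the minimal polynomial of $S$ in each degree and the Jordan form of $S^2$ on the non-commutative Fa\`a di Bruno algebra.
\end{abstract}

\maketitle

\section{Introduction}

Free, Boolean and monotone independence each come with their own family of cumulants. Ebrahimi-Fard and Patras \cite{EFP15,EFP18} showed that all three families live in the dual of one graded connected Hopf algebra, the \emph{double tensor Hopf algebra} $H=\tT(\tT_+(V))$. Its elements are linear combinations of products $w_1|\cdots|w_k$ of words. A distribution becomes a character of $H$, and passing from moments to cumulants involves the inverse of this character, hence the antipode $S$.

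Celestino and Vargas \cite{CV26} proved that the antipode of a word is a cancellation-free sum over Schr\"oder trees. Related formulas are known for planar rooted trees \cite{Foi02}, for non-commutative Fa\`a di Bruno algebras \cite{BFK06,AEP06} and for right-handed polynomial Hopf algebras \cite{MP18}; Schr\"oder trees also describe free and monotone cumulants \cite{JMNT17,AC22}.

The antipode belongs to two natural families of operators: the convolution powers $\Psi_x=\id^{*x}$, where it is the case $x=-1$, and the composition powers $S^m$. On $H$ the second family is infinite already in degree three, since
\begin{equation}\label{eq:deg3}
S^{2r}(a_1a_2a_3)=a_1a_2a_3+r\,\big(a_2|a_1a_3-a_1a_3|a_2+a_1|a_3|a_2-a_2|a_1|a_3\big).
\end{equation}
For general graded connected Hopf algebras, Aguiar and Lauve \cite{AL15} found the characteristic polynomials of both families, and Grinberg \cite{Gri23} sharpened their bound on the nilpotency order of $S^2-\id$. We know of no earlier cancellation-free formula for $S^m$ on $H$ with $|m|\geq2$. Iterating the Schr\"oder tree formula does not give one, because different trees then contribute the same monomial with opposite signs.

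The aim of this paper is to extend the formula of \cite{CV26} to both families. For convolution powers the extension is direct: each monotone partition contributes one binomial coefficient (Theorem~\ref{thm:adams}). For composition powers we pass to free generators $\bb(w)$ of $H$ which lift the Boolean cumulants. Our main result, Theorem~\ref{thm:main}, is a cancellation-free formula for $S^m(\bb(w))$ and $S^m(w)$ in these generators, valid for all $m\in\mathbb Z$. For $m\geq0$ it collects the terms of
\[
S^m(\bb(w))=(-1)^m\sum_{\pi}\ \sum_{\ell}\ (-1)^{|\ell|}\,\bb_{\sigma(\pi,\ell)}.
\]
Here $\pi$ is an irreducible non-crossing partition, $\ell$ labels the edges of its nesting tree by $1,\ldots,m$, and $\sigma(\pi,\ell)$ is an explicit ordering of the blocks of $\pi$.

One would also like a formula of this kind in the basis of words. We obtain one for $S^{\pm2}$, all of whose coefficients turn out to be $0$ or $\pm1$ (Theorem~\ref{thm:square}). For the whole family the answer is negative. The coefficient of $a_3|a_2|a_4|a_1a_5$ is $-1$ in $S^{12}(a_1\cdots a_5)$ and $+7$ in $S^{14}(a_1\cdots a_5)$. More generally, every sequence of signs is realized by the coefficients of some monomial in $S^4,S^6,\ldots,S^{2M}$ (Theorem~\ref{thm:signs}). So no formula in the basis of words can express these coefficients as a sign attached to the monomial times a number of objects, as Theorem~\ref{thm:main} does in the Boolean generators.

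\subsection*{Organization of the paper}
Section~\ref{sec:prelim} fixes the combinatorial notions, and Section~\ref{sec:hopf} recalls $H$ and introduces the Boolean generators. Section~\ref{sec:adams} treats the convolution powers. Section~\ref{sec:main} proves the main formula. Section~\ref{sec:words} contains the two results on $S^m$ in the basis of words. In Section~\ref{sec:appl} we show that Grinberg's bound is attained on $H$, and we compute the Jordan form of $S^2$ when $\dim V=1$.

\section{Preliminaries on set compositions and non-crossing partitions}\label{sec:prelim}

This section describes the objects that index our formulas. We write $[n]=\{1,\ldots,n\}$, and $B<C$ when $\max B<\min C$. The \emph{gaps} of $A\subseteq[n]$ are the maximal intervals of $[n]\setminus A$. The \emph{hull} of a non-empty set is the smallest interval containing it. Every notion defined for $[n]$ is also used for other finite totally ordered sets.

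\subsection{Set compositions}
A \emph{set composition} of $[n]$ is a list $\sigma=(B_1,\ldots,B_k)$ of the blocks of a partition of $[n]$. We put $|\sigma|=k$, and $p(i)=g$ for $i\in B_g$.

\begin{definition}
A set composition is \emph{monotone} if there are no $i<j<l$ with $p(j)<p(i)=p(l)$. It is a \emph{Schr\"oder composition} if there are no $i<j<l$ with $p(j)<p(i)\leq p(l)$.
\end{definition}

Monotone compositions are the usual monotone partitions. The second condition holds exactly when $B_1$ is followed by a Schr\"oder composition of each gap of $B_1$, the gaps being taken from right to left. Schr\"oder compositions of $[n]$ therefore correspond to Schr\"oder trees with $n+1$ leaves. The blocks are the sets of sectors at the internal vertices, listed in the mirrored pre-order used in \cite{CV26}.

\subsection{Nesting trees}
Let $\Irr(n)$ be the set of \emph{irreducible} non-crossing partitions of $[n]$, those in which $1$ and $n$ share a block. The \emph{nesting tree} of $\pi\in\Irr(n)$ has the blocks as vertices and the block of $1$ as root. The parent of any other block $B$ is the block with the smallest hull strictly containing that of $B$. We denote the set of edges by $\Ed(\pi)$. An edge is named after its child end, so that $\min e$ makes sense for $e\in\Ed(\pi)$.

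The next lemma is a form of a known property of the order $\ll$ of Belinschi and Nica \cite{BN08}.

\begin{lemma}\label{lem:refine}
The following data are in bijection:
\begin{enumerate}
\item a partition $\pi\in\Irr(n)$ with an irreducible non-crossing partition $\pi_B$ of each block $B\in\pi$;
\item a partition $\rho\in\Irr(n)$ with a subset $F\subseteq\Ed(\rho)$.
\end{enumerate}
Here $\rho=\bigcup_B\pi_B$. Deleting $F$ from the tree of $\rho$ leaves the trees of the $\pi_B$. Contracting these gives the tree of $\pi$, and identifies $F$ with $\Ed(\pi)$ in a way that preserves $\min e$.
\end{lemma}

\begin{proof}
Call two intervals compatible if they are disjoint, or if one lies inside the other and avoids its endpoints. Taking hulls identifies $\Irr(n)$ with the families of pairwise compatible intervals that contain $[n]$. A block is recovered by removing the smaller members from its hull, and the nesting tree is the Hasse diagram of inclusion. Thus $(\rho,F)$ amounts to a pair $\mathcal F\subseteq\mathcal G$ of such families, where $\mathcal G$ is the family of $\rho$ and $\mathcal F$ consists of $[n]$ and the hulls of the child ends of the edges in $F$.

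Fix $\mathcal F$, with partition $\pi$. An interval can be added to $\mathcal F$ exactly when its endpoints lie in one block $B\in\pi$ and differ from $\min B$ and $\max B$. Two such intervals are compatible whenever they come from different blocks, since $\pi$ is non-crossing. If they come from the same block $B$, they are compatible exactly when their traces on $B$ are. Choosing $\mathcal G$ is therefore the same as choosing the $\pi_B$. The statements on trees are read from the Hasse diagrams.
\end{proof}

\section{The double tensor Hopf algebra and its Boolean generators}\label{sec:hopf}

We now recall the Hopf algebra of \cite{EFP15} and rewrite its coproduct in a second set of generators.

\subsection{Definition and conventions}
Let $V\neq0$ be a complex vector space and let $\tT_+(V)=\bigoplus_{n\geq1}V^{\otimes n}$ be the span of the non-empty words. The algebra $H=\tT(\tT_+(V))$ is the tensor algebra on this space, with product written as a bar and unit $\uno$. Its component $H_n$ is spanned by the monomials with $n$ letters in total. For $w=a_1\cdots a_n$ and $A\subseteq[n]$, let $w_A$ be the subword in the positions $A$, with $w_\emptyset=\uno$. The coproduct is the algebra morphism with
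\[
\Delta(w)=\sum_{A\subseteq[n]}w_A\otimes w^{(A)},\qquad w^{(A)}:=w_{K_1}|\cdots|w_{K_s},
\]
where $K_1<\cdots<K_s$ are the gaps of $A$. The antipode $S$ is bijective and reverses products.

For $\sigma=(B_1,\ldots,B_k)$ we put $w_\sigma=w_{B_1}|\cdots|w_{B_k}$. All our identities are multilinear and natural in the letters, so we may take $a_1,\ldots,a_n$ linearly independent. The $w_\sigma$ are then linearly independent, and the term \emph{cancellation-free} always refers to this situation. Their span is stable under $S$, so we can define integers $c_m(\sigma)$ by
\[
S^m(w)=\sum_\sigma c_m(\sigma)\,w_\sigma\qquad(m\in\mathbb Z).
\]
In this notation, the main theorem of \cite{CV26} reads
\begin{equation}\label{eq:CV}
S(w)=\sum_{\sigma\text{ Schr\"oder}}(-1)^{|\sigma|}\,w_\sigma .
\end{equation}

\begin{remark}\label{rem:mirror}
Let $\theta$ be the anti-automorphism of $H$ that reverses each word. It commutes with $\Delta$, so it is an isomorphism from $H^{\mathrm{op}}$ to $H$, and $S^{-1}=\theta S\theta$. Hence $c_{-m}(\sigma)=c_m(\sigma^*)$, where $\sigma^*$ is obtained by reversing the list $\sigma$ and applying $i\mapsto n+1-i$.
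\end{remark}

\subsection{Boolean generators}
Consider the mutually inverse relations
\begin{equation}\label{eq:boolean}
\bb(w):=\sum(-1)^{s-1}\,w_{I_1}|\cdots|w_{I_s},\qquad
w=\sum\bb(w_{I_1})|\cdots|\bb(w_{I_s}),
\end{equation}
where both sums run over the partitions of $[n]$ into intervals $I_1<\cdots<I_s$. The space $\bb(\tT_+(V))$ generates $H$ freely. The character of moments of a non-commutative probability space sends $\bb(w)$ to the Boolean cumulant \cite{SW97} of $a_1,\ldots,a_n$. We abbreviate $\bb_\sigma=\bb(w_{B_1})|\cdots|\bb(w_{B_k})$.

The following formula is the algebraic counterpart of Muraki's description of monotone convolution by reciprocal Cauchy transforms \cite{Mur00}.

\begin{lemma}\label{lem:coproduct}
For $w=a_1\cdots a_n$ we have
\[
\Delta(\bb(w))=\uno\otimes\bb(w)+\sum_{\{1,n\}\subseteq A\subseteq[n]}\bb(w_A)\otimes w^{(A)}.
\]
\end{lemma}

\begin{proof}
Let $\Delta'$ be the algebra morphism defined on the Boolean generators by the right-hand side. We compute $\Delta'(w)$ from \eqref{eq:boolean}. A term is given by intervals $I_1<\cdots<I_s$ and subsets $A_t\subseteq I_t$, each of which is empty or contains both endpoints of $I_t$. Fix $A=\bigcup_tA_t$.

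The non-empty $A_t$ form an arbitrary interval partition of the ordered set $A$, and the corresponding $I_t$ are their hulls. The other $I_t$ subdivide arbitrarily the gaps of $A$ that lie outside these hulls. By \eqref{eq:boolean}, summing over the subdivisions turns the second tensor factor into $w^{(A)}$. Summing next over the interval partitions of $A$ turns the first factor into $w_A$. Hence $\Delta'(w)=\Delta(w)$.
\end{proof}

\section{Convolution powers of the identity}\label{sec:adams}

The Adams operators $\Psi_x=\sum_{k\geq0}\binom xk(\id-\uno\epsilon)^{*k}$, where $\epsilon$ is the counit, are defined for all $x\in\mathbb C$. They are polynomial in $x$ in each degree, and $\Psi_{-1}=S$ \cite{AL15}. We compute them with a variant of the ascents used in \cite{CV26}.

\begin{definition}
Let $\sigma=(B_1,\ldots,B_k)$ be monotone. An index $g\in[k-1]$ is an \emph{ascent} if $B_g<\{j\}<B_{g+1}$ for some $j$ with $p(j)<g$. The number of ascents is $\asc(\sigma)$.
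\end{definition}

\begin{theorem}\label{thm:adams}
For every $x\in\mathbb C$ and every word $w=a_1\cdots a_n$,
\[
\Psi_x(w)=\sum_{\sigma\text{ monotone}}\binom{x+\asc(\sigma)}{|\sigma|}\,w_\sigma .
\]
For $x=-1$ this is \eqref{eq:CV}.
\end{theorem}

\begin{proof}
By polynomiality we may take $x$ to be a positive integer. Applying $\Delta$ repeatedly to the first tensor factor gives $\Psi_x(w)=\sum_{f:[n]\to[x]}w_{\sigma(f)}$, with $\sigma(f)$ defined as follows. Two positions share a block when $f$ takes the same value on them and no smaller value between them. The blocks are listed by increasing value of $f$, and from left to right for equal values. Each $\sigma(f)$ is monotone.

Fix a monotone $\sigma=(B_1,\ldots,B_k)$. We claim that $\sigma(f)=\sigma$ if and only if $f$ is constant on blocks, with values $t_1\leq\cdots\leq t_k$, and $t_g=t_{g+1}$ holds only at ascents. Necessity is clear. Conversely, since $\sigma$ is monotone, no smaller value of $f$ occurs between two elements of a block. If $t_h=\cdots=t_{h'}$ is a maximal run of equal values, then $B_h<\cdots<B_{h'}$. An element $j$ witnessing an ascent $g$ of this run lies to the right of $B_h,\ldots,B_g$. So $p(j)<h$ and $f(j)<t_h$, which separates $B_g$ from $B_{g+1}$. This proves the claim, and there are $\binom{x+\asc(\sigma)}{k}$ such sequences $(t_g)$.

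For $x=-1$, the coefficient is $(-1)^k$ if $\asc(\sigma)=0$ and vanishes otherwise. An ascent produces a triple forbidden in a Schr\"oder composition. Conversely, let $i<j<l$ satisfy $p(j)<p(i)<p(l)$ in a monotone $\sigma$. Each block listed after that of $j$ lies on one side of $j$. So on the way from $B_{p(i)}$ to $B_{p(l)}$ there is an ascent.
\end{proof}

\begin{remark}
Differentiating at $x=0$ shows that the coefficient of a monotone $w_\sigma$ in $\log^*(\id)(w)$ is $(-1)^{k-1-d}\big/\big(k\binom{k-1}{d}\big)$, where $k=|\sigma|$ and $d=\asc(\sigma)$. This lifts to $H$ the monotone cumulant-moment formula of \cite{AC22}. For a descent formula for the scalar coefficients in the latter, see \cite{BBM26}.
\end{remark}

\section{The powers of the antipode in terms of labelled nesting trees}\label{sec:main}

In this section we iterate the antipode on the Boolean generators. We first obtain a sum over labelled trees, and then determine which labellings give the same monomial.

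\subsection{Labelled nesting trees}
Let $\pi\in\Irr(n)$, let $\ell:\Ed(\pi)\to\{1,2,\ldots\}$, and put $|\ell|=\sum_e\ell(e)$. We order the edges totally by
\[
e\succ f\quad\Longleftrightarrow\quad \ell(e)>\ell(f),\ \text{ or }\ \ell(e)=\ell(f)\text{ and }\min e<\min f .
\]

\begin{definition}\label{def:listing}
We list the vertices of each subtree $T$ of the nesting tree recursively. A single vertex is its own list. Otherwise, delete the $\succ$-largest edge $e$ of $T$. If $\ell(e)$ is odd, list first the part containing the parent end of $e$ and then the other part. If $\ell(e)$ is even, list the two parts in the opposite order. The list of the whole tree is denoted by $\sigma(\pi,\ell)$.
\end{definition}

For the constant labelling $1$, the largest edge joins the root to its leftmost child. So $\sigma(\pi,1)$ lists the root, and then the subtrees of its children from right to left, each in the same manner. This is the type of order that occurs in the antipode of planar rooted trees \cite{Foi02}.

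\begin{proposition}\label{prop:labels}
For $m\geq0$ and $w=a_1\cdots a_n$,
\begin{equation}\label{eq:labels}
S^m(\bb(w))=(-1)^m\sum_{\pi\in\Irr(n)}\ \sum_{\ell:\Ed(\pi)\to[m]}(-1)^{|\ell|}\,\bb_{\sigma(\pi,\ell)}.
\end{equation}
\end{proposition}

\begin{proof}
The case $m=0$ is trivial. By Lemma~\ref{lem:coproduct}, the identity $\id*S=\uno\epsilon$ and \eqref{eq:boolean},
\[
S(\bb(w))=-\sum\bb(w_A)\,|\,S(\bb(w_{J_s}))\,|\cdots|\,S(\bb(w_{J_1})),
\]
summed over the sets $A\supseteq\{1,n\}$ and the partitions of $[n]\setminus A$ into intervals $J_1<\cdots<J_s$ of $[n]$. These data are the root of an irreducible non-crossing partition and the hulls of its children. Induction on $n$ gives the case $m=1$:
\begin{equation}\label{eq:mone}
S(\bb(w))=\sum_{\pi\in\Irr(n)}(-1)^{|\pi|}\,\bb_{\sigma(\pi,1)}.
\end{equation}

Now apply $S$ to \eqref{eq:labels}. By \eqref{eq:mone}, this reverses the list $\sigma(\pi,\ell)$ and replaces each block $B$ by $\sigma(\pi_B,1)$, summing over the irreducible non-crossing partitions $\pi_B$ of $B$. Let $(\rho,F)$ be given by Lemma~\ref{lem:refine}. Put $\ell'=\ell+1$ on $F\cong\Ed(\pi)$, and $\ell'=1$ on the other edges of $\rho$. Every pair of $\rho\in\Irr(n)$ and $\ell':\Ed(\rho)\to[m+1]$ arises exactly once.

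In the construction of $\sigma(\rho,\ell')$, the edges of $F$ are deleted first. They are compared as in $(\pi,\ell)$, but their parities are reversed. Hence the trees of the $\pi_B$ appear in the reverse of the order $\sigma(\pi,\ell)$, each listed as $\sigma(\pi_B,1)$. So our term is $\bb_{\sigma(\rho,\ell')}$. Its sign is $(-1)^{m+|\ell|+|\rho|}$, which equals $(-1)^{m+1+|\ell'|}$ because $|\ell'|=|\ell|+|\rho|-1$.
\end{proof}

\subsection{Labellings with a given monomial}

\begin{definition}
Let $\sigma$ be an ordering of the blocks of $\pi\in\Irr(n)$. An edge is \emph{forward} if $\sigma$ lists its parent end before its child end, and \emph{backward} otherwise. The number of forward edges is $\fw(\sigma)$. An edge $e$ \emph{covers} an edge $f\neq e$ if $f$ lies on the path in the tree from $e$ to some block that $\sigma$ lists strictly between the two ends of $e$.
\end{definition}

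\begin{lemma}\label{lem:fibre}
We have $\sigma(\pi,\ell)=\sigma$ if and only if
\begin{enumerate}
\item[(i)] $\ell$ is odd on the forward edges and even on the backward edges;
\item[(ii)] $e\succ f$ whenever $e$ covers $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\sigma(\pi,\ell)=\sigma$. Condition (i) is clear. When $e$ is deleted, it is the largest edge of a subtree whose vertices are consecutive in $\sigma$. This subtree contains every block listed between the ends of $e$, hence every edge covered by $e$. This gives (ii).

Conversely, assume (i) and (ii). We show by induction that Definition~\ref{def:listing} lists each subtree $T$ in the order induced by $\sigma$. Let $e$ be the largest edge of $T$, with ends $B$ and $C$, where $B$ precedes $C$ in $\sigma$. Let $T_B$ and $T_C$ be the two parts of $T\setminus e$. No edge of $T_B$ has a block of $T_C$ between its ends, since it would then cover $e$. As $T_B$ is connected, no block of $T_C$ is listed between two blocks of $T_B$. The same holds with $B$ and $C$ exchanged. Therefore all of $T_B$ precedes all of $T_C$ in $\sigma$. By (i), this is also the order prescribed by $\ell(e)$.
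\end{proof}

We count these labellings by sorting them according to $\succ$, as in Stanley's theory of $(P,\omega)$-partitions \cite[Sec.~3.15]{Sta12}.

\begin{notation}
Let $\sigma$ be as above and $k=|\sigma|$. Let $\mathcal L(\sigma)$ be the possibly empty set of lists $L=(e_1,\ldots,e_{k-1})$ of all the edges in which each edge comes after those it covers. Given $L$, put $h_0=0$. Let $h_i$ be the least positive integer such that
\begin{itemize}
\item $h_i$ is odd if $e_i$ is forward, and even if $e_i$ is backward;
\item $h_i\geq h_{i-1}$, with strict inequality if $i\geq2$ and $\min e_i>\min e_{i-1}$.
\end{itemize}
Put $h(L)=h_{k-1}$ and, for $m\in\mathbb Z$,
\begin{equation}\label{eq:Omega}
\Omega_m(\sigma):=\sum_{L\in\mathcal L(\sigma)}\binom{\lfloor(m-h(L))/2\rfloor+k-1}{k-1}.
\end{equation}
\end{notation}

\begin{theorem}[All powers of the antipode]\label{thm:main}
For every $m\in\mathbb Z$ and every word $w=a_1\cdots a_n$,
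\begin{equation}\label{eq:main}
S^m(\bb(w))=\sum_\sigma(-1)^{m+\fw(\sigma)}\,\Omega_m(\sigma)\,\bb_\sigma ,
\end{equation}
where $\sigma$ runs over the orderings of the partitions in $\Irr(n)$. Moreover,
\begin{equation}\label{eq:mainw}
S^m(w)=\sum_{I_1<\cdots<I_s}
\begin{cases}
S^m(\bb(w_{I_1}))\,|\cdots|\,S^m(\bb(w_{I_s}))&\text{if $m$ is even},\\
S^m(\bb(w_{I_s}))\,|\cdots|\,S^m(\bb(w_{I_1}))&\text{if $m$ is odd},
\end{cases}
\end{equation}
summed over the interval partitions of $[n]$. Both formulas are cancellation-free. Precisely, each $\bb_\sigma$ occurs at most once, and the non-zero summands of \eqref{eq:Omega} are all positive if $m\geq0$ and all have the sign $(-1)^{k-1}$ if $m<0$. For $m\geq0$, $\Omega_m(\sigma)$ is the number of labellings $\ell:\Ed(\pi)\to[m]$ with $\sigma(\pi,\ell)=\sigma$.
\end{theorem}

\begin{proof}
Let $m\geq0$. By Lemma~\ref{lem:fibre}, every labelling that produces $\sigma$ satisfies $(-1)^{|\ell|}=(-1)^{\fw(\sigma)}$, and its order $e_1\prec\cdots\prec e_{k-1}$ is a list $L\in\mathcal L(\sigma)$. The case $k=1$ is trivial, so let $k\geq2$. The labellings with the prescribed parities and the order $L$ are given by
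\[
\ell(e_i)=h_i+2u_i,\qquad 0\leq u_1\leq\cdots\leq u_{k-1}\leq q:=\lfloor(m-h(L))/2\rfloor .
\]
There are $\binom{q+k-1}{k-1}$ of them. This remains true for $q<0$, because $h(L)\leq2(k-1)$ gives $q\geq-(k-1)$. So \eqref{eq:main} follows from Proposition~\ref{prop:labels}.

In particular, $S^2-\id$ increases the number of Boolean factors, and is nilpotent on the span of the $\bb_\sigma$. The coefficients of $S^{2r}(\bb(w))$ and $S^{2r+1}(\bb(w))$ are therefore polynomials in $r\in\mathbb Z$. So are $\Omega_{2r}(\sigma)$ and $\Omega_{2r+1}(\sigma)$, and \eqref{eq:main} extends to $m<0$. In that case $q\leq-1$, so $\binom{q+k-1}{k-1}$ is zero or has the sign $(-1)^{k-1}$.

Finally, \eqref{eq:mainw} follows from \eqref{eq:boolean}. No monomial occurs twice in it, because the $I_t$ are recovered as the maximal hulls of the blocks.
\end{proof}

\begin{example}
For $n=3$ and all $m\in\mathbb Z$,
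\[
(-1)^mS^m(\bb(a_1a_2a_3))=\bb(a_1a_2a_3)+\lfloor m/2\rfloor\,a_2|\bb(a_1a_3)-\lceil m/2\rceil\,\bb(a_1a_3)|a_2 ,
\]
which gives \eqref{eq:deg3}. For $n=4$, take $\sigma=(\{2\},\{3\},\{1,4\})$. Both edges are backward, and $\{2\}$ covers $\{3\}$. The only list has $h(L)=2$, so $\Omega_{2r}(\sigma)=\binom{r+1}2$.
\end{example}

\begin{remark}
For $m=1$, expand each Boolean generator in \eqref{eq:mainw} into words. By \eqref{eq:mone}, every resulting monomial with $k$ factors has the sign $(-1)^k$. Nothing cancels, so this expansion is \eqref{eq:CV} term by term.
\end{remark}

\section{The powers of the antipode in the basis of words}\label{sec:words}

For $|m|\geq2$, expanding Theorem~\ref{thm:main} into words does create cancellations. We carry them out completely for $S^{\pm2}$, and then show that the signs in the higher powers obey no common rule.

\subsection{The square of the antipode}
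The answer is given by a greedy rule, in the spirit of Anick's chains \cite{Ani86}. A reduction of an antipode to coefficients $0,\pm1$ occurs in another setting in \cite{BB16}.

\begin{definition}
Let $\sigma=(B_1,\ldots,B_k)$ and $g\in[k]$. Let $R_g$ be the rightmost maximal interval of $B_1\cup\cdots\cup B_g$. A run $(B_h,\ldots,B_g)$ is \emph{admissible} if it is a Schr\"oder composition of a subset of $R_g$. Let $d(g)\geq0$ be the largest number of blocks in an admissible run ending at $B_g$, with $d(g)=0$ if there is none. Define $E_\sigma:\{-1,0,\ldots,k\}\to\{0,1\}$ by
\[
E_\sigma(-1)=0,\qquad E_\sigma(0)=1,\qquad E_\sigma(g)=E_\sigma\big(g-d(g)-1\big).
\]
\end{definition}

\begin{theorem}\label{thm:square}
For every word $w=a_1\cdots a_n$,
\[
S^2(w)=\sum_{\sigma}(-1)^{|\sigma|}\Big(E_\sigma(|\sigma|)-E_\sigma(|\sigma|-1)\Big)\,w_\sigma ,
\]
summed over the set compositions of $[n]$. The same formula with $E_{\sigma^*}$ in place of $E_\sigma$ gives $S^{-2}(w)$. In particular, all coefficients of $S^{\pm2}(w)$ are $0$ or $\pm1$.
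\end{theorem}

\begin{proof}
Apply \eqref{eq:CV} twice, and let $k=|\sigma|$. Then $c_2(\sigma)=\sum(-1)^{k+s}$, summed over the ways to cut $\sigma$ at indices $0=g_0<\cdots<g_s=k$ so that two conditions hold. First, each of the $s$ runs is a Schr\"oder composition of its union $D_t$. Second, $(D_s,\ldots,D_1)$ is a Schr\"oder composition.

The second condition fails exactly when, for some $t$, there are $i<j<l$ with
\[
i\in D_t,\qquad j\notin D_1\cup\cdots\cup D_t,\qquad l\in D_1\cup\cdots\cup D_t .
\]
For a given $i\in D_t$, such $j$ and $l$ exist if and only if $i\notin R_{g_t}$. So the two conditions together say that every run is admissible.

Let $\alpha(g)$ be the sum of $(-1)^s$ over the ways to cut $(B_1,\ldots,B_g)$ into $s$ admissible runs, with $\alpha(0)=1$. Removing the first block of an admissible run leaves an admissible or empty run. Hence the possible lengths of the last run are $1,\ldots,d(g)$, and
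\[
\alpha(g)+\alpha(g-1)+\cdots+\alpha(g-d(g))=0\qquad(g\geq1).
\]
Thus the partial sums $\alpha(0)+\cdots+\alpha(g)$ satisfy the recursion defining $E_\sigma(g)$. It follows that $c_2(\sigma)=(-1)^k\alpha(k)=(-1)^k(E_\sigma(k)-E_\sigma(k-1))$. The statement on $S^{-2}$ follows from Remark~\ref{rem:mirror}.
\end{proof}

\begin{example}
For $\sigma=(\{1\},\{3\},\{2\})$, the values of $d$ are $1,1,3$. So $E_\sigma(2)=1$, $E_\sigma(3)=0$ and $c_2(\sigma)=1$, in agreement with \eqref{eq:deg3}.
\end{example}

\subsection{Higher powers}
A \emph{grouping} of $\sigma$ is a set composition obtained by merging some runs of consecutive blocks of the form $B_g<B_{g+1}<\cdots<B_h$. By \eqref{eq:boolean},
\begin{equation}\label{eq:grouping}
c_m(\sigma)=\sum_{\tau\text{ grouping of }\sigma}(-1)^{|\sigma|-|\tau|}\,\tilde c_m(\tau),
\end{equation}
where $\tilde c_m(\tau)$ is the coefficient of $\bb_\tau$ in \eqref{eq:mainw}. It vanishes if $\tau$ has a crossing.

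For instance, $\sigma=(\{1,2k\},\{2,2k-1\},\ldots,\{k,k+1\})$ is its own only grouping. All its edges are forward and none covers another, so $|c_m(\sigma)|=\lceil m/2\rceil^{k-1}$ for $m\geq1$. Together with Remark~\ref{rem:mirror}, this shows that the coefficients of $S^m$ are bounded if and only if $|m|\leq2$. Their signs behave as follows.

\begin{theorem}\label{thm:signs}
Let $M\geq2$ and $\varepsilon_2,\ldots,\varepsilon_M\in\{-1,1\}$. There is a set composition $\sigma$ such that $\varepsilon_r\,c_{2r}(\sigma)>0$ for all $2\leq r\leq M$.
\end{theorem}

The proof rests on one family of examples. Let $t\geq1$, $j\geq0$ and $\delta\in\{0,1\}$. Consider the partition whose positions, from left to right, belong to the blocks
\[
P,\ \ U_1,\ldots,U_t,\ \ X_0,\ldots,X_j,\ X_j,\ldots,X_0,\ \ U_{t+1},\ Z,\ U_{t+1},\ \ P,
\]
and order its blocks as
\[
\sigma_{t,j,\delta}=(X_0,\ldots,X_j,\ U_1,\ldots,U_{t+1},\ P,\ Z).
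\]
The block $Z$ and its position are omitted when $\delta=0$.

\begin{lemma}\label{lem:gadget}
For $r\geq1$ we have $c_{2r}(\sigma_{t,j,\delta})=(-1)^{j+\delta}\sum_{i=1}^r i^j\,Q_r(i)$, where $0^0=1$ and
\[
Q_r(i)=\sum_{i>l_1>\cdots>l_{t+1}\geq1}(r-l_{t+1})^\delta+(-1)^t\sum_{l=i}^r(r-l)^\delta .
\]
\end{lemma}

\begin{proof}
Only the pairs $(U_g,U_{g+1})$ can be merged. So a grouping $\tau$ merges $U_1,\ldots,U_{t+1}$ into blocks $G_1<\cdots<G_s$, and it is irreducible and non-crossing. In its nesting tree the $G_g$ are children of $P$, each $X_{g+1}$ is a child of $X_g$, and $Z$ is a child of $G_s$. The parent of $X_0$ is $P$ if $G_s=U_{t+1}$, and $G_s$ otherwise. The forward edges are $X_1,\ldots,X_j$ and $Z$, so $\tilde c_{2r}(\tau)=(-1)^{j+\delta}\,\Omega_{2r}(\tau)$.

Write $2i$ for the label of $X_0$ and $2l_g$ for that of $G_g$, with $i,l_g\in[r]$. The complete list of coverings, and the conditions they impose by Lemma~\ref{lem:fibre}, is as follows.
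\begin{itemize}
\item $G_g$ covers $G_{g+1},\ldots,G_s$. This gives $l_1\geq\cdots\geq l_s$.
\item $Z$ covers $G_s$. This leaves $r-l_s$ choices for the odd label of $Z$.
\item $X_0$ covers $X_1,\ldots,X_j$. This leaves $i$ choices for each of their odd labels.
\item If $s\geq2$, then $X_0$ also covers every $G_g$. Since $\min G_1<\min X_0$, this gives $i>l_1$. If $s=1$, there is no condition relating $i$ and $l_1$.
\end{itemize}
Fix $i$ in \eqref{eq:grouping}, and consider first the terms with $l_1<i$. Giving each of $U_1,\ldots,U_{t+1}$ the value $l_g$ of its group produces a weakly decreasing sequence of length $t+1$. The groupings that produce a given sequence correspond to the subsets of its equalities, with sign $-1$ for each chosen equality. Only strictly decreasing sequences survive, and they give the first sum in $Q_r(i)$. The remaining terms have $s=1$ and $l_1\geq i$. They carry the sign $(-1)^t$ and give the second sum.
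\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:signs}]
Let $2\leq r_0\leq M$, and write $r_0=t+2-\delta$ with $t$ odd and $\delta\in\{0,1\}$.

Suppose that $2\leq r\leq r_0$. The first sum in $Q_r(i)$ is empty unless $\delta=0$ and $i=r=t+2$, in which case $Q_r(i)=0$. So $Q_r(i)\leq0$ for all $i$, and $Q_r(1)<0$.

Suppose that $r>r_0$. If $\delta=0$, then $Q_r(r)=\binom{r-1}{t+1}-1>0$. If $\delta=1$, the first sum in $Q_r(r)$ is positive and the second is zero, so again $Q_r(r)>0$.

Choose $j\equiv\delta\pmod2$ so large that the term $i=r$ dominates in Lemma~\ref{lem:gadget} for all $r_0<r\leq M$. Then $c_{2r}(\sigma_{t,j,\delta})$ is negative for $2\leq r\leq r_0$ and positive for $r_0<r\leq M$. As $r_0$ varies, these sign vectors generate the group $\{-1,1\}^{M-1}$.

It remains to multiply coefficients. Take several compositions of the form $\sigma_{t,j,\delta}$, place their ground sets side by side, and concatenate the lists in the same order. The only new merges in a grouping join the last block of one list to the block $X_0$ of the next. Such a merged block crosses the block $P$ of the later list, so these groupings contribute nothing. By \eqref{eq:mainw} and \eqref{eq:grouping}, the coefficient $c_{2r}$ of the concatenation is the product of the individual coefficients. The empty product is realized by $\sigma=(\{1\})$.
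\end{proof}

\begin{example}
The computation in Lemma~\ref{lem:gadget} for $t=1$ and $j=\delta=0$ is unchanged if $X_0$ and $U_2$ are singletons. It shows that the coefficient of $a_3|a_2|a_4|a_1a_5$ in $S^{2r}(a_1\cdots a_5)$ is
\[
\binom r3-\binom{r+1}2=\frac{r(r^2-6r-1)}6 .
\]
This equals $-1$ for $r=6$ and $7$ for $r=7$. All edges involved are backward, so $c_{2r+1}=-c_{2r}$ for this monomial, and the sign changes along the odd powers too.
\end{example}

\begin{remark}
Theorem~\ref{thm:signs} concerns the powers of $S$ as a family. It does not exclude a special cancellation-free formula in the basis of words for one fixed power, such as $S^3$, and we do not have one.
\end{remark}

\section{Applications to the Jordan structure of the antipode}\label{sec:appl}

The characteristic polynomials of \cite{AL15} depend only on the dimensions of the graded components. In this last section we use Theorem~\ref{thm:main} to obtain the sizes of Jordan blocks. We need the following result of Grinberg \cite[Sec.~2.4]{Gri23}: if $S^2=\id$ in degree two of a graded connected Hopf algebra, then
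\begin{equation}\label{eq:grinberg}
(S+\id)(S^2-\id)^{n-2}=0\quad\text{in each degree }n\geq3 .
\end{equation}
It applies to $H$, because $S^2$ fixes $\bb(w)$ whenever $w$ has at most two letters.

Fix $0\neq a\in V$. Let $b_n$ be the Boolean generator of the word $a\cdots a$ of length $n$. Put $N=S^2-\id$ and $\ad(y)=b_1|y-y|b_1$. Give the weight $1$ to $b_1$ and the weight $2$ to every other $b_n$, and let weights add in products.

\begin{lemma}\label{lem:leading}
For $n\geq2$ and $0\leq i\leq n-2$,
\[
N^i(b_n)=\frac{(n-2)!}{(n-2-i)!}\,\ad^i(b_{n-i})+\text{terms of higher weight}.
\]
\end{lemma}

\begin{proof}
We have $N(b_1)=N(b_2)=0$. For $n\geq3$, the root block in \eqref{eq:labels} has at least two elements. So the terms of $N(b_n)$ have weight at least $3$, and those of weight $3$ come from the $n-2$ partitions whose only other block is a singleton. Each of these contributes $\ad(b_{n-1})$. Since $S^2$ is multiplicative, $N$ raises the weight by at least one. Its part raising the weight by exactly one is the derivation with $b_1,b_2\mapsto0$ and $b_n\mapsto(n-2)\ad(b_{n-1})$. This derivation commutes with $\ad$, and the formula follows.
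\end{proof}

\subsection{The minimal polynomial}

\begin{proposition}
For $n\geq3$, the minimal polynomial of $S$ on $H_n$ is $(\xi+1)^{n-1}(\xi-1)^{n-2}$. Thus \eqref{eq:grinberg} is optimal for $H$.
\end{proposition}

\begin{proof}
By \eqref{eq:grinberg}, this polynomial annihilates $H_n$. For $d\geq2$, the element $z_d=N^{d-2}(b_d)$ is non-zero by Lemma~\ref{lem:leading}. Since $z_n\neq0$, the exponent of $\xi+1$ cannot be lowered.

We have $S(z_d)=-z_d$, by \eqref{eq:mone} for $d=2$ and by \eqref{eq:grinberg} for $d\geq3$. Let $y=b_1|b_{n-1}+b_{n-1}|b_1$. Then $N^{n-3}(y)=b_1|z_{n-1}+z_{n-1}|b_1$ is fixed by $S$. It is non-zero, as one sees from the lexicographically leading monomial of $z_{n-1}$. Hence $(S+\id)^{n-1}(S-\id)^{n-3}(y)=4N^{n-3}(y)\neq0$, and the exponent of $\xi-1$ cannot be lowered either.
\end{proof}

\subsection{The non-commutative Fa\`a di Bruno algebra}
For $\dim V=1$, $H$ is the Hopf algebra of non-commutative formal diffeomorphisms of \cite{BFK06}. Let $J_s$ denote the unipotent Jordan block of size $s$.

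\begin{theorem}
If $\dim V=1$, the restriction of $S^2$ to $H_n$ is similar to
\[
J_1\oplus\bigoplus_{j=0}^{n-2}J_2^{\otimes j}.
\]
Here $J_2^{\otimes j}$ has $\frac{s}{j+1}\binom{j+1}{(j+1-s)/2}$ Jordan blocks of each size $s\leq j+1$ with $s\equiv j+1\pmod 2$, and no others.
\end{theorem}

\begin{proof}
We begin with Lazard elimination \cite[Sec.~0.3]{Reu93}. Each monomial in the $b_n$ can be written uniquely as $b_1^{i_1}|b_{n_1}|\cdots|b_1^{i_k}|b_{n_k}|b_1^{j}$ with all $n_t\geq2$, where powers refer to the bar product. Replacing each $b_1^{i_t}|b_{n_t}$ by $\ad^{i_t}(b_{n_t})$ only adds monomials with lexicographically smaller $(i_1,\ldots,i_k)$, so it gives another basis of $H$. By Lemma~\ref{lem:leading}, we still have a basis after replacing each $\ad^{i_t}(b_{n_t})$ by $N^{i_t}(b_{n_t+i_t})$.

For $d\geq2$, let $W_d\subseteq H_d$ be the span of $b_d,N(b_d),\ldots,N^{d-2}(b_d)$, and let $W=\bigoplus_dW_d$. Since $N^{d-1}(b_d)=0$, the operator $S^2$ acts on $W_d$ as $J_{d-1}$. We have shown that multiplication
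\[
\tT(W)\otimes\mathbb C[b_1]\longrightarrow H
\]
is a graded linear isomorphism. It commutes with $S^2$, which is multiplicative and fixes $b_1$.

Attach to $J_s$ the polynomial $q^{s-1}+q^{s-3}+\cdots+q^{1-s}$. This assignment is additive for direct sums, is multiplicative for tensor products by the Clebsch--Gordan rule, and determines the Jordan type. With $u=q+q^{-1}$ and $z$ marking the degree, the series of $W$ is $z^2/(1-uz+z^2)$. The series of $H$ is therefore
\[
\frac1{1-z}\left(1-\frac{z^2}{1-uz+z^2}\right)^{-1}=\frac1{1-z}\left(1+\frac{z^2}{1-uz}\right).
\]
The coefficient of $z^n$ is $1+\sum_{j=0}^{n-2}u^j$, which proves the first statement. The multiplicity of $J_s$ in $J_2^{\otimes j}$ is the difference between the coefficients of $q^{s-1}$ and $q^{s+1}$ in $u^j$, and this is the stated number.
\end{proof}

\begin{thebibliography}{JMNT17}

\bibitem[AC22]{AC22} O. Arizmendi and A. Celestino, Monotone cumulant-moment formula and Schr\"oder trees, \emph{SIGMA} 18 (2022), 073.

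\bibitem[AEP06]{AEP06} M. Anshelevich, E. G. Effros and M. Popa, Zimmermann type cancellation in the free Fa\`a di Bruno algebra, \emph{J. Funct. Anal.} 237 (2006), 76--104.

\bibitem[AL15]{AL15} M. Aguiar and A. Lauve, The characteristic polynomial of the Adams operators on graded connected Hopf algebras, \emph{Algebra Number Theory} 9 (2015), 547--583.

\bibitem[Ani86]{Ani86} D. J. Anick, On the homology of associative algebras, \emph{Trans. Amer. Math. Soc.} 296 (1986), 641--659.

\bibitem[BB16]{BB16} C. Benedetti and N. Bergeron, Cancelation free formula for the antipode of linearized Hopf monoid, arXiv:1611.01657.

\bibitem[BBM+26]{BBM26} A. Brandhuber, G. R. Brown, S. MacDonald, P. Pichini, G. Travaglini and P. Vives Matasan, The classical limit of the Magnus expansion, arXiv:2609.40291.

\bibitem[BFK06]{BFK06} C. Brouder, A. Frabetti and C. Krattenthaler, Non-commutative Hopf algebra of formal diffeomorphisms, \emph{Adv. Math.} 200 (2006), 479--524.

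\bibitem[BN08]{BN08} S. T. Belinschi and A. Nica, $\eta$-series and a Boolean Bercovici--Pata bijection for bounded $k$-tuples, \emph{Adv. Math.} 217 (2008), 1--41.

\bibitem[CV26]{CV26} A. Celestino and Y. Vargas, Schr\"oder trees and antipode formulas: an application to non-commutative probability and Wick polynomials, \emph{Ann. Inst. H. Poincar\'e D} 13 (2026), 411--465. Preprint: Schr\"oder trees, antipode formulas and non-commutative probability, arXiv:2311.07824.

\bibitem[EFP15]{EFP15} K. Ebrahimi-Fard and F. Patras, Cumulants, free cumulants and half-shuffles, \emph{Proc. R. Soc. A} 471 (2015), 20140843.

\bibitem[EFP18]{EFP18} K. Ebrahimi-Fard and F. Patras, Monotone, free, and boolean cumulants: a shuffle algebra approach, \emph{Adv. Math.} 328 (2018), 112--132.

\bibitem[Foi02]{Foi02} L. Foissy, Les alg\`ebres de Hopf des arbres enracin\'es d\'ecor\'es, I, \emph{Bull. Sci. Math.} 126 (2002), 193--239.

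\bibitem[Gri23]{Gri23} D. Grinberg, On the square of the antipode in a connected filtered Hopf algebra, \emph{Commun. Math.} 31 (2023), no.~1; arXiv:2109.02101.

\bibitem[JMNT17]{JMNT17} M. Josuat-Verg\`es, F. Menous, J.-C. Novelli and J.-Y. Thibon, Free cumulants, Schr\"oder trees, and operads, \emph{Adv. in Appl. Math.} 88 (2017), 92--119.

\bibitem[MP18]{MP18} F. Menous and F. Patras, Right-handed Hopf algebras and the preLie forest formula, \emph{Ann. Inst. H. Poincar\'e D} 5 (2018), 103--125.

\bibitem[Mur00]{Mur00} N. Muraki, Monotonic convolution and monotonic L\'evy--Hin\v{c}in formula, preprint, 2000.

\bibitem[Reu93]{Reu93} C. Reutenauer, \emph{Free Lie Algebras}, Oxford University Press, 1993.

\bibitem[Sta12]{Sta12} R. P. Stanley, \emph{Enumerative Combinatorics, Volume 1}, 2nd ed., Cambridge University Press, 2012.

\bibitem[SW97]{SW97} R. Speicher and R. Woroudi, Boolean convolution, in \emph{Free Probability Theory}, Fields Inst. Commun. 12, Amer. Math. Soc., 1997, 267--279.

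\end{thebibliography}

\end{document}
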